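\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmL}{Theorem}
\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{corL}[thmL]{Corollary}
\newtheorem{propL}[thmL]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cL}{\mathcal{L}}
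\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\ft}{\mathfrak{t}}
\newcommand{\QN}{\operatorname{QN}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\Mat}{\operatorname{M}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\ot}{\otimes}\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Malg}{M_{\mathrm{alg}}}
\newcommand{\Mt}{\widetilde{M}}\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Tt}{\widetilde{\cT}}
\newcommand{\vphi}{\varphi}\newcommand{\eps}{\varepsilon}
\newcommand{\nE}[1]{\|#1\|_{\cE}}

\begin{document}

\begin{center}
{\LARGE\bf Quasi-normalizers inside amalgamated\\[0.5ex] free products of arbitrary type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Ioana and Vaes proved a trichotomy for the normalizer of a relatively amenable subalgebra $A$ of a tracial amalgamated free product $M_1 *_B M_2$. Isono extended it to type III when $A$ contains its relative commutant and is amenable relative to $B$. We prove the trichotomy for all $\sigma$-finite amalgamated free products and all relatively amenable subalgebras with expectation, and we prove it for the quasi-normalizer. For the one-sided quasi-normalizer, we show that it holds under a factoriality assumption and fails in general. The proof is based on north-south dynamics on a noncommutative Bass--Serre tree.
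\end{abstract}

\section{Introduction and main results}

A crossed product decomposition $M = A \rtimes \Gamma$ is detected by the normalizer of $A$ in $M$. To show that such a decomposition is unique, or that there is none, one proves that an amenable subalgebra with a large normalizer must be in a prescribed position. In Popa's deformation/rigidity theory, this was first achieved by Ozawa and Popa \cite{OP07}. Popa and Vaes \cite{PV11} then obtained a dichotomy that is valid in every tracial crossed product by a free group.

Let $M = M_1 *_B M_2$ be a tracial amalgamated free product and let $A$ be a relatively amenable subalgebra that does not embed into $B$. Ioana \cite{Io12} deduced from \cite{PV11} that the normalizer of $A$, if it has spectral gap, either embeds into one of the $M_i$ or is amenable relative to $B$. Vaes \cite[Theorem A]{Va13} showed that the spectral gap is not needed.

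Less is known without a trace. Semifinite amalgamated free products and type III free products were studied in \cite{BHR12,HU15}, and stable normalizers in \cite{BHV15}. The most general statement that we know of is due to Isono \cite[Theorem G]{Is19}. It covers the stable normalizer of a subalgebra $A \subset pMp$ with expectation in any amalgamated free product, under two extra hypotheses: $A$ is amenable relative to $B$, and $A' \cap pMp \subset A$. The second one reflects a real obstacle. The known proofs apply a semifinite theorem to the continuous core, and a unitary that normalizes $A$ need not normalize the core of $A$.

In this article we remove both hypotheses, and we replace the normalizer by the quasi-normalizer. For free group factors, quasi-normalizers of amenable subalgebras were controlled in \cite{HJK23} by random matrix methods. Our proof uses no random matrices, no malleable deformation and no result from \cite{PV11}.

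We first fix the terminology. A subalgebra $A \subset pMp$ is \emph{with expectation} if there is a faithful normal conditional expectation $pMp \to A$. Let $A \subset pMp$ and $N \subset M$ be with expectation. Following \cite{Po03,HI15}, we write $A \prec_M N$ if there are projections $e \in A$, $f \in N$, a nonzero partial isometry $v \in eMf$ and a unital normal $*$-homomorphism $\theta : eAe \to fNf$, whose range is with expectation, such that $av = v\theta(a)$ for all $a \in eAe$. Following \cite{OP07,BH16,Is19}, $A$ is \emph{amenable relative to $N$ inside $M$} if there is a conditional expectation $p\langle M,e_N\rangle p \to A$ that is faithful and normal on $pMp$. The \emph{one-sided quasi-normalizer} and the \emph{quasi-normalizer} of $A$ are
\begin{align*}
\QN^1(A) &= \Bigl\{ x \in pMp \Bigm| Ax \subset \textstyle\sum_{k=1}^n x_k A \text{ for some } x_1,\ldots,x_n \in pMp \Bigr\} , \\
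\QN(A) &= \QN^1(A) \cap \QN^1(A)^* .
\end{align*}
They generate von Neumann subalgebras of $pMp$ that are with expectation.

\begin{thmL}\label{thm.A}
Let $B \subset M_1$ and $B \subset M_2$ be inclusions of $\sigma$-finite von Neumann algebras with faithful normal conditional expectations, and put $M = M_1 *_B M_2$. Let $p \in M$ be a nonzero projection. Let $A \subset pMp$ be with expectation and amenable relative to $M_1$ or to $M_2$ inside $M$. Then $P = \QN(A)''$ satisfies one or more of the following.
\begin{itemize}
\item $A \prec_M B$.
\item $P \prec_M M_1$ or $P \prec_M M_2$.
\item $P$ is amenable relative to $B$ inside $M$.
\end{itemize}
\end{thmL}

The conclusion passes to subalgebras of $P$ with expectation, such as the one generated by the normalizer. It also holds for the stable normalizer (Remark \ref{rem.stable}). So Theorem \ref{thm.A} contains both \cite[Theorem A]{Va13} and \cite[Theorem G]{Is19}.

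Neither hypothesis on $A$ can be omitted. For relative amenability, take $A = M$. For the expectation, let $M$ be a nonamenable type III factor that is a free product of two amenable algebras. Then $M \cong M \ovt B(L^2[0,1])$ contains the diffuse abelian regular subalgebra $L^\infty[0,1]$.

It is natural to ask whether $\QN(A)$ may be replaced by $\QN^1(A)$. This is so under a factoriality assumption.

\begin{thmL}\label{thm.B}
In Theorem \ref{thm.A}, assume that $\QN(A)''$ is a factor, as is the case when $A' \cap pMp$ is a factor. Then the conclusion also holds for $P = \QN^1(A)''$.
\end{thmL}

There is a version for HNN extensions, Theorem \ref{thm.HNN}. We also obtain the dichotomy of \cite{PV11} for free groups without assuming an invariant trace or state.

\begin{corL}\label{cor.C}
Let $\F_n$, $2 \leq n \leq \infty$, act on a $\sigma$-finite von Neumann algebra $N$ and put $M = N \rtimes \F_n$. Let $A \subset pMp$ be with expectation and amenable relative to $N$ inside $M$. Then $A \prec_M N$, or $\QN(A)''$ is amenable relative to $N$ inside $M$.
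\end{corL}

Finally, the assumption in Theorem \ref{thm.B} cannot be dropped. Nor can one go from quasi-normalizers to a statement of Peterson--Thom type about subalgebras with a large intersection.

\begin{propL}\label{prop.D}
There is a II$_1$ factor $M = M_1 *_B M_2$ that is not amenable relative to $B$, that satisfies $M \not\prec_M M_i$ for $i=1,2$, and that has the following two properties.
\begin{enumerate}
\item There is a hyperfinite $A \subset M$ with $A \not\prec_M B$, $A' \cap M \cong \C^2$ and $\QN^1(A)'' = M$.
\item $M$ is generated by two hyperfinite subfactors $A_1, A_2$ with $A_1 \cap A_2 \not\prec_M B$.
\end{enumerate}
\end{propL}

The model for our proof is classical; see \cite{Ad90} for equivalence relations. An amenable group acting on a tree preserves a probability measure on the set of vertices and ends. If no edge has a finite orbit, north-south dynamics forces this measure to live on at most two points. In the noncommutative setting, the tree is replaced by the algebra generated by $M$ and one ``half-tree'' projection. The corresponding C$^*$-algebra was introduced by Hasegawa \cite{Has16}, and the same projection is used in \cite{BH16}. We construct on this algebra an operator valued weight $\cE$ that plays the role of the counting measure. North-south dynamics becomes an inequality for $\cE$ (Proposition \ref{prop.NS}), which we derive from the Cotlar identity of Mei and Ricard \cite{MR16}. This inequality holds for every net that tends to infinity in $M$. So we never have to compare $A$ with its core, and we can take the net from the averaging theorems of Marrakchi \cite{Ma19,Ma23} and Isono \cite{Is25}.

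\section{Preliminaries}

We refer to \cite{Ta03} for modular theory and to \cite{Ha79} for operator valued weights. In this section, $M$ is a $\sigma$-finite von Neumann algebra and $A \subset pMp$, $N \subset M$ are with expectation. We denote by $\widehat{E}_N$ the operator valued weight from $\langle M,e_N\rangle = (JNJ)'$ to $M$ with $\widehat{E}_N(e_N) = 1$.

\subsection{Bimodular maps and averaging}

If $\cT \supset M$ is a von Neumann algebra, an \emph{$A$-map on $\cT$} is a completely positive $A$-bimodular map $\Phi : \cT \to A$. It satisfies $\Phi(T) = \Phi(pTp)$. If $\Phi$ is normal, its support $s_\Phi \leq p$ commutes with $A$. If $\Phi$ is faithful on $pMp$, then division by the injective element $\Phi(p) \in \cZ(A)$ turns $\Phi$ into a conditional expectation $p\cT p \to A$. So $A$ is amenable relative to $N$ if and only if there is an $A$-map on $\langle M,e_N\rangle$ that is faithful and normal on $pMp$. If $A_0 \subset A$ is with expectation, composition with this expectation turns $A$-maps into $A_0$-maps, and it preserves being nonzero, faithful or normal.

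We use the following two theorems.

\begin{theorem}[{\cite[Theorem 2]{BH16}}]\label{thm.BH}
The following are equivalent: (i) $A \prec_M N$; (ii) there is a nonzero positive $d \in A' \cap p\langle M,e_N\rangle p$ such that $\widehat{E}_N(d)$ is bounded; (iii) there is a nonzero normal $A$-map on $\langle M,e_N\rangle$.
\end{theorem}

\begin{theorem}[{\cite{Ma19}}]\label{thm.Ma}
For every $x \in pMp$, the $\sigma$-weakly closed convex hull of $\{a^*xa \mid a \in \cU(A)\}$ contains an element of $A' \cap pMp$.
\end{theorem}

The next lemma is a special case of \cite[Theorem A]{Is25}. We deduce it from Theorem \ref{thm.Ma}.

\begin{lemma}\label{lem.Dix}
Let $x_1,\ldots,x_n \in pM$ and $S = \sum_k x_k e_N x_k^*$. The $\sigma$-weakly closed convex hull of $\{a^*Sa \mid a \in \cU(A)\}$ contains an element $d$ that commutes with $A$, and $\widehat{E}_N(d)$ is bounded.
\end{lemma}

\begin{proof}
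Put $\cM = M *_N (N \ot \C^2)$, with the uniform trace on $\C^2$, and $u = 1 \ot (1,-1)$. The map $\kappa : \cM \to B(L^2(M))$, $\kappa(Z) = e_M Z \, JuJ \, e_M$, is normal and $M$-bimodular. Since $E_M(uyu) = E_N(y)$ for $y \in M$, we have $\kappa(u) = e_N$. Apply Theorem \ref{thm.Ma} to $\sum_k x_k u x_k^* \in p\cM p$ and then apply $\kappa$. By lower semicontinuity, $\widehat{E}_N(d) \leq \|\sum_k x_kx_k^*\|$.
\end{proof}

For finite columns $a = (a_k)$ and $b = (b_k)$ of the same size, we write $b^*Ta = \sum_k b_k^* T a_k$. A net $(a_j)$ of contractive finite columns over $M$ \emph{tends to infinity relative to $N$} if $a_j^* u^* e_N u a_j \to 0$ $\sigma$-weakly for all $u \in M$. The following is a variant of \cite[Theorem C]{Is25} and \cite[Theorem 5.2]{Ma23}.

\begin{lemma}\label{lem.net}
If $A \not\prec_M N$, there are a faithful normal state $\psi$ on $A$ and a net $(a_j)$ of finite columns over $A$, tending to infinity relative to $N$, such that $a_j^*a_j = p$ and $\psi(a_j^* b a_j) \to \psi(b)$ for all $b \in A$.
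\end{lemma}

\begin{proof}
Write $A = A_{\mathrm{sf}} \oplus A_{\mathrm{III}}$, with $A_{\mathrm{sf}}$ semifinite and $A_{\mathrm{III}}$ of type III. Write the unit of $A_{\mathrm{sf}}$ as a countable sum of finite projections $e_n$. Choose a faithful normal state $\psi$ on $A$ whose centralizer contains $\bigoplus_n e_nAe_n$, and put $A_0 = \bigoplus_n e_nAe_n \oplus A_{\mathrm{III}}$. Then $A_0$ is with expectation. It is a direct sum of corners of $A$, so $A_0 \not\prec_M N$.

Consider the columns $(t_k^{1/2} v_k)_k$, where $(t_k)$ is a probability vector and $v_k \in A_0$ satisfy $v_k^*v_k = p$. Let $\Sigma$ be the set of states on $A$ of the form $\lim_j \psi(a_j^* \,\cdot\, a_j)$, where $(a_j)$ is a net of such columns that tends to infinity. Apply Lemma \ref{lem.Dix} and Theorem \ref{thm.BH} to $A_0$ and to finite sums of operators $pu^*e_Nup$. This shows that $\Sigma \neq \emptyset$. The set $\Sigma$ is convex and weak$^*$ closed. It is stable under $\rho \mapsto \rho(v^* \,\cdot\, v)$ when $v \in A_0$ and $v^*v = p$. Every $\rho \in \Sigma$ agrees with $\psi$ on $A_{\mathrm{sf}}$ and on $\cZ(A)$.

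Let $b = b_1 \oplus b_2 \in A$ be self-adjoint and $\eps > 0$. Let $c \in \cZ(A_{\mathrm{III}})$ be the least central element with $c \geq b_2$. The projection $1_{[0,\eps]}(c - b_2)$ has full central support in $A_{\mathrm{III}}$, so it is the range of an isometry $v_2 \in A_{\mathrm{III}}$. Then $v_2^*b_2v_2 \geq c - \eps$. With $v = 1 \oplus v_2$ and $\rho \in \Sigma$, we get $\rho(v^*bv) \geq \psi(b_1) + \psi(c) - \eps \geq \psi(b) - \eps$. By the Hahn--Banach theorem, $\psi \in \Sigma$.
\end{proof}

\subsection{Quasi-normalizers and intertwiners}

An \emph{intertwiner} of $A$ is a bounded row $X = (x_1,x_2,\ldots)$ over $pMp$ for which there is a normal $*$-homomorphism $\theta : A \to A \ovt B(\ell^2)$ with $aX = X\theta(a)$ for all $a \in A$. These are the operators used to study discrete inclusions in \cite{ILP96}. Let $\cI(A)$ be the set of all entries of intertwiners. It contains $\cU(A)$ and is stable under right multiplication by $\cU(A)$.

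Every automorphism of $pMp$ that preserves $A$ also preserves $\QN(A)$, $\QN^1(A)$ and $\cI(A)$. By Takesaki's theorem, these three sets generate subalgebras with expectation. Since $A' \cap pMp \subset \QN(A)$, the relative commutant of $\QN(A)''$ in $pMp$ equals its center.

\begin{lemma}\label{lem.QN}
\begin{enumerate}
\item We have $\QN^1(A) \subset \cI(A)''$.
\item Let $\cT \supset M$ be a von Neumann algebra and let $s$ be the join of the supports of all normal $A$-maps on $\cT$. Then $s$ commutes with $A' \cap p\cT p$, and $xs = sxs$ for all $x \in \cI(A) \cup \QN^1(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p = 1$. Let $x \in \QN^1(A)$ and let $E_A : M \to A$ be \emph{any} faithful normal conditional expectation. Fix a faithful normal state $\psi = \psi \circ E_A$. We claim that
\begin{equation}\label{eq.closure}
x \text{ belongs to the $\|\cdot\|_\psi$-closure of } \lspan \cI(A) .
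\end{equation}
First let $e \in A' \cap \langle M,e_A\rangle$ be a projection with $\widehat{E}_A(e)$ bounded. Then $e$ is $\sigma$-finite, so $e = \sum_n w_nw_n^*$ for a sequence of partial isometries $w_n = w_ne_A$. The push-down lemma (\cite[Proposition 2.2]{ILP96}, \cite[Proposition 2.5]{HI15}) says that $w_n = y_ne_A$ with $y_n \in M$. Since $\sum_n y_ny_n^* = \widehat{E}_A(e)$, the row $(y_n)$ is bounded. It is an intertwiner, with $\theta(a)_{mn}e_A = w_m^*aw_n$. So the range of $e$ lies in the closed linear span of $\cI(A)L^2(A)$.

Suppose that $Ax \subset \sum_{k=1}^n x_kA$. The map $a \mapsto ax$ lifts to a linear map from $A$ into the quotient of $A^n$ by the kernel of $(c_k) \mapsto \sum_k x_kc_k$. This lift is bounded by the closed graph theorem. So there is a $C > 0$ such that for every $a \in \cU(A)$, we can write $ax = \sum_k x_kc_k$ with $\|\sum_k c_k^*c_k\| \leq C$. Put $S = \sum_k x_ke_Ax_k^*$ and take $d$ from Lemma \ref{lem.Dix}. Let $\xi \perp \cI(A)L^2(A)$. The previous paragraph, applied to the spectral projections of $d$, gives $d\xi = 0$. For all $a \in \cU(A)$,
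$$|\langle x\psi^{1/2},\xi\rangle|^2 = \Bigl|\sum_k \langle c_k\psi^{1/2}, e_Ax_k^*a\xi\rangle\Bigr|^2 \leq C \langle a^*Sa\,\xi,\xi\rangle .$$
So the left side is at most $C\langle d\xi,\xi\rangle = 0$, and \eqref{eq.closure} follows. Since $\cI(A)''$ is the range of a $\psi$-preserving conditional expectation, we obtain statement 1.

If $\Phi$ is a normal $A$-map and $u \in \cU(A' \cap \cT)$, then $\Phi \circ \Ad u$ is a normal $A$-map. So $s$ commutes with $A' \cap \cT$. Now fix a normal $A$-map $\Phi$ and an intertwiner $X$. The formula $T \mapsto E_A(X \, (\Phi \ot \id)(X^*TX) \, X^*)$ defines a normal $A$-map, which therefore vanishes at $1-s$. Hence $k = (\Phi \ot \id)(X^*(1-s)X)$ satisfies $Xk = 0$, and $k^2 = (\Phi \ot \id)(X^*(1-s)Xk) = 0$. So the seminorm $y \mapsto \psi(\Phi(y^*(1-s)y))^{1/2}$ vanishes on $\cI(A)$. By \eqref{eq.closure}, applied to the normalization of $E_A + \Phi|_M$, it also vanishes on $\QN^1(A)$. This means that $(1-s)xs_\Phi = 0$ for all $x \in \cI(A) \cup \QN^1(A)$, which proves statement 2.
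\end{proof}

\section{Key technical theorem}

From now on, $M = M_1 *_B M_2$ is as in Theorem \ref{thm.A}, with canonical expectation $E : M \to B$ and a faithful normal state $\vphi = \vphi \circ E$. We put $M_i^\circ = M_i \cap \ker E$ and $i' = 3-i$. A reduced word is an alternating product of elements of $M_1^\circ$ and $M_2^\circ$. Together with $B$, these words span a dense $*$-subalgebra $\Malg$. A vector $\eta$ in a normal representation of $M$ is \emph{$\vphi$-bounded} if $\|x\eta\| \leq c\|x\|_\vphi$ for some $c$ and all $x \in M$. Such vectors are dense.

\subsection{The Bass--Serre tree of an amalgamated free product}

Let $\ell$, resp.\ $r$, be the projection of $\Malg$ onto the span of the reduced words that begin, resp.\ end, with a letter of $M_2^\circ$. It annihilates $B$ and the other reduced words. We have $\ell(x)^* = r(x^*)$, and both maps extend to orthogonal projections on $L^2(M)$. Note that
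\begin{equation}\label{eq.comm}
\ell \text{ commutes with } JM_1J \quad\text{and}\quad \ell + e_B \text{ commutes with } JM_2J .
\end{equation}

\begin{definition}
A \emph{tree extension} of $M$ is a von Neumann algebra $\cT$ generated by $M$ and two projections $q_1,q_2$ with sum $1$, which commute with $B$ and satisfy
\begin{equation}\label{eq.pp}
(1-q_i)\,x\,(1-q_i) = 0 \quad\text{for all } x \in M_i^\circ,\ i = 1,2 .
\end{equation}
We write $q = q_2$. We call $\cT$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item The standard representation of $M$ extends to a normal representation $\pi_0 : \cT \to B(L^2(M))$ with $\pi_0(q) = \ell$.
\item The modular group $\sigma^\vphi$ extends to a continuous action $\alpha$ of $\R$ on $\cT$ that fixes $q$.
\end{itemize}
\end{definition}

For an amalgamated free product of groups, think of the crossed product of a space of functions on the vertices and ends of the Bass--Serre tree, with $q_1,q_2$ the two sides of the base edge. Another example is given by $q = \ell$ on $L^2(M)$.

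Let $w$ be a reduced word that begins in $M_i^\circ$ and ends in $M_j^\circ$. By \eqref{eq.pp} and induction,
\begin{equation}\label{eq.word}
(1-q_i)\,w\,(1-q_j) = 0 .
\end{equation}
This says that $(q - \delta_{i2})\,w\,(q - \delta_{j2}) = 0$. By linearity, we get the following form of the Cotlar identity of \cite{MR16}:
\begin{equation}\label{eq.cotlar}
qxq = \ell(x)q + q\,r(x) - \ell(r(x)) + E(x)q \quad\text{for all } x \in \Malg .
\end{equation}
In particular, $\cT_0 = \Malg + \lspan \Malg\, q\, \Malg$ is a dense $*$-subalgebra of $\cT$.

\begin{lemma}\label{lem.exist}
Let $A \subset pMp$ be amenable relative to $M_1$. Then there are an admissible tree extension $\cT$ and a normal $A$-map on $\cT$ that is faithful on $pMp$.
\end{lemma}

\begin{proof}
Let $\Phi_0$ be an $A$-map on $\langle M,e_{M_1}\rangle$ whose restriction to $pMp$ is a faithful normal conditional expectation. By \eqref{eq.comm}, $\langle M,e_{M_1}\rangle$ contains the C$^*$-algebra $C$ generated by $\Malg$ and $q = \ell$. Let $\Phi_0|_C = V^*\pi(\cdot)V$ be the minimal Stinespring dilation, where $V : L^2(A) \to H$. Let $H_0 \subset H$ be the largest closed $\pi(\Malg)$-invariant subspace on which $\pi|_{\Malg}$ extends to a normal representation of $M$. It consists of the vectors $\eta$ for which the functional $\langle \pi(\cdot)\eta,\eta\rangle$ on $\Malg$ has a normal extension to $M$. In particular, it contains the range of $V$.

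If $\eta \in H_0$ is $\vphi$-bounded, \eqref{eq.cotlar} gives a constant $c$ with
$$|\langle \pi(x)\pi(q)\eta,\pi(q)\eta\rangle| \leq c\,(\|x\|_\vphi + \|x^*\|_\vphi) \quad\text{for all } x \in \Malg .$$
So $\pi(q)\eta \in H_0$. Therefore $H_0$ is $\pi(C)$-invariant, and $H_0 = H$. It follows that $\cT_1 = (\pi \oplus \id)(C)''$ is a tree extension of $M$ that has a representation $\pi_0$. The dilation defines a normal completely positive map $\Phi_1 : \cT_1 \to A$ that agrees with $\Phi_0$ on $\Malg$, and hence on $M$. As $A$ lies in its multiplicative domain, $\Phi_1$ is an $A$-map.

To obtain the action $\alpha$, embed $M$ into $L^\infty(\R) \ovt \cT_1$ by sending $x$ to the function $t \mapsto \sigma^\vphi_{-t}(x)$. Let $\cT$ be generated by this copy of $M$ and the constant function $q$. Then $\cT$ is a tree extension and translation defines $\alpha$. Since $\ell$ commutes with $\Delta_\vphi^{it}$, the function $t \mapsto \Delta_\vphi^{it}\pi_0(T(t))\Delta_\vphi^{-it}$ is constant for all $T \in \cT$. This defines $\pi_0$ on $\cT$.

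Choose a faithful normal state $\psi$ on $M$ that has $p$ in its centralizer and satisfies $\psi = \psi \circ \Phi_1$ on $pMp$. Put $u_t = [D\psi : D\vphi]_t$ and take a probability density $k$ on $\R$. The formula
$$\Phi(T) = \int_\R k(t)\, \sigma^\psi_t\bigl(\Phi_1(u_{-t}T(t)u_{-t}^*)\bigr)\,dt$$
defines a normal completely positive map $\cT \to A$ that agrees with $\Phi_0$ on $M$. So $\Phi$ is an $A$-map.
\end{proof}

\subsection{Vertices and ends}

Every tree extension splits into two vertex parts and a boundary part. On the boundary part we use a Poisson transform, in the spirit of \cite{Pop99}.

\begin{lemma}\label{lem.split}
Let $\cT$ be a tree extension. There are central projections $z_0,z_1,z_2 \in \cT$ with sum $1$, normal $*$-homomorphisms $\Psi_i : \langle M,e_{M_i}\rangle \to \cT z_i$ for $i=1,2$, and a completely positive map $\Psi_0 : \langle M,e_B\rangle \to \cT z_0$, such that $\Psi_i(x) = xz_i$ for all $x \in M$ and $i = 0,1,2$.
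\end{lemma}

\begin{proof}
Let $\cT \subset B(H)$ and let $v_i \in M_i' \cap \cT$ be the projection onto the orthogonal complement of $M_iq_{i'}H$. Then $v_i \leq q_i$. By \eqref{eq.word}, $v_ixv_i = E_{M_i}(x)v_i$ for all $x \in M$. Hence the closed span $H_i$ of $Mv_iH$ is isomorphic to $L^2(M) \ot_{M_i} v_iH$. It carries a normal representation of $\langle M,e_{M_i}\rangle$ that extends the action of $M$ and sends $e_{M_i}$ to $v_i$. The space $H_i$ is spanned by $v_iH$ and by the spaces $wv_iH$, where $w$ is a reduced word ending in $M_{i'}^\circ$. By \eqref{eq.word}, each of these lies in $q_1H$ or in $q_2H$. So the projection onto $H_i$ is central in $\cT$. Let $z_1$ be the projection onto $H_1$, let $z_1 + z_2$ be the projection onto the closure of $H_1 + H_2$, and put $z_0 = 1 - z_1 - z_2$. We have found $\Psi_1$ and $\Psi_2$.

Replace $H$ by $z_0H$. Then $q_iH$ is the closed span of $M_i^\circ q_{i'}H$. Put $K = L^2(M) \ot_B H$. It carries commuting actions of $\langle M,e_B\rangle$ and $\cT'$. Write $K = K_0 \oplus K_1 \oplus K_2$, where $K_0 = 1 \ot H$ and $K_i$ is spanned by the vectors $w \ot \eta$ with $w$ a reduced word beginning in $M_i^\circ$. Define
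$$U_0\eta = 1 \ot \eta \quad (\eta \in H), \qquad U_{n+1}x\eta = xU_n\eta \quad (x \in M_i^\circ,\ \eta \in q_{i'}H).$$
For $x,y \in M_i$, the identity $\langle x\eta,y\zeta\rangle = \langle E(y^*x)\eta,\zeta\rangle$ holds both for $\eta,\zeta \in q_{i'}H$ and for $\eta,\zeta \in K_0 \oplus K_{i'}$. By induction, $U_n : H \to K$ is a well defined isometry that intertwines the actions of $B$ and of $\cT'$. Its range lies in the span of the words of length $n$, and $U_nq_iH \subset K_i$ for $n \geq 1$. For $0 < \rho < 1$, put
$$W = \sqrt{1-\rho^2}\,\sum_{n \geq 1}\rho^{n-1}U_n, \qquad W' = \sqrt{1-\rho^2}\,\sum_{n \geq 0}\rho^nU_n, \qquad V_i = Wq_i + W'q_{i'} .$$
Since $W$ and $W'$ are isometries with $W^*W' = \rho$, the $V_i$ are isometries with $V_2^*V_1 = \rho$. For $x \in M_i^\circ$ and $\eta \in q_{i'}H$, we have $Wx\eta = xW'\eta$. As $q_{i'}H$ is cyclic for $M_i$, it follows that $V_i$ intertwines the actions of $M_i$.

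The space $Z_i = K_i \ominus Wq_iH$ is orthogonal to $V_1H$ and to $V_2H$. If $\zeta \in K_0 \oplus K_{i'}$ is orthogonal to $V_iH$ and $x \in M_i^\circ$, then $x\zeta \in Z_i$. This applies to all $\zeta \in Z_{i'}$. It also applies to $\zeta = (V_{i'} - \rho V_i)\eta$, whose component in $K_i$ is $\rho Wq_i\eta - \rho Wq_i\eta = 0$. By induction, a reduced word $w$ of length $n$ that begins in $M_i^\circ$ and ends in $M_j^\circ$ therefore satisfies
$$wV_1\eta \in \rho^{\,n-\delta_{j1}}\,V_iw\eta + Z_i , \quad\text{so that}\quad V_1^*wV_1 = \rho^{\,n+1-\delta_{i1}-\delta_{j1}}\,w .$$
Define the normal unital completely positive map $\Lambda_\rho : \langle M,e_B\rangle \to \cT z_0$ by $\Lambda_\rho(T) = V_1^*TV_1$. If $\eta \in H$ is $\vphi$-bounded with constant $c$, the formula above gives $\|\Lambda_\rho(x)\eta\| \leq c\|x\|_\vphi$ for all $x \in \Malg$. By normality, this holds for all $x \in M$. So $\Lambda_\rho(x) \to xz_0$ strongly for every $x \in M$ as $\rho \to 1$. Let $\Psi_0$ be a limit point of $\Lambda_\rho$ in the topology of pointwise $\sigma$-weak convergence.
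\end{proof}

\subsection{The counting weight and north-south dynamics}

Fix an admissible tree extension $\cT$. Let $\Mt = M \rtimes_{\sigma^\vphi} \R$ be the continuous core, with canonical unitaries $\lambda_t$ and trace $\Tr$, and put $\Tt = \cT \rtimes_\alpha \R$. By \cite{Ue98}, $\Mt = \Mt_1 *_{\Bt} \Mt_2$ with respect to trace preserving expectations. We keep the notation $E$, $\ell$, $r$ for this amalgamated free product. Then $\Tt$ is a tree extension of $\Mt$. Taking crossed products, $\pi_0$ gives a normal representation $\widetilde{\pi}_0$ of $\Tt$ on $L^2(\Mt)$ that is standard on $\Mt$ and sends $q$ to $\ell$. Its restriction to $\cT$ factors through $\pi_0$.

Let $\Tt$ act on $H = L^2(\Tt)$. Call $\eta \in H$ \emph{subtracial} if $\|x\eta\| \leq \|x\|_2$ for all $x \in \Mt$. These vectors span a dense subspace. For $T \in \Tt^+$, put
$$\ft(T) = \sup \Bigl\{ \sum_{i=1}^m \langle Tg_i\eta_i,g_i\eta_i\rangle \Bigm| m \geq 1,\ g_i \in \Tt,\ \sum_i g_ig_i^* \leq 1,\ \eta_i \text{ subtracial} \Bigr\} .$$

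\begin{lemma}\label{lem.weight}
The function $\ft$ is a faithful normal trace. There is a faithful normal operator valued weight $\cE$ from $\cT$ to $M$ such that $\ft(x^*Tx) = \Tr(x^*\cE(T)x)$ for all $T \in \cT^+$ and $x \in \Mt$. Neither $\ft$ nor $\cE$ is claimed to be semifinite.
\end{lemma}

\begin{proof}
Clearly $\ft$ is faithful, normal, homogeneous and subadditive. For every contraction $v$, we have $\ft(v^*Tv) \leq \ft(T)$. By polar decomposition, $\ft(T^*T) = \ft(TT^*)$. Let $T = T_1 + T_2$ with $T_k \geq 0$. Write $T_k^{1/2} = T^{1/2}w_k$ with $w_1w_1^* + w_2w_2^* \leq 1$. Given families $(g_i)$ for $T_1$ and $(g_j')$ for $T_2$, we can use the family $(w_1g_i, w_2g_j')$ for $T$. So $\ft$ is additive.

For $T \in \cT^+$, the map $S \mapsto \ft(T^{1/2}ST^{1/2})$ is a normal weight on $\Mt$. By \cite[I, Theorem 1.12]{Ha79}, it has a unique density $\cE(T)$ with respect to $\Tr$ in the extended positive part of $\Mt$. By uniqueness, $\cE$ is additive, homogeneous, normal, faithful and $M$-bimodular. The dual action scales $\Tr$. It therefore rescales the set of subtracial vectors, and it scales $\ft$ by the same factor as $\Tr$. So $\cE(T)$ is invariant under the dual action, and it belongs to the extended positive part of $M$.
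\end{proof}

For $c \in \cT$, write
$$\nE{c} = \|\cE(c^*c)\|^{1/2} = \sup\{\ft(x^*c^*cx)^{1/2} \mid x \in \Mt,\ \|x\|_2 \leq 1\} .$$
This is a $\sigma$-weakly lower semicontinuous norm with values in $[0,\infty]$. The set $\fn = \{c \in \cT \mid \nE{c} < \infty\}$ is a left ideal and $\fn M \subset \fn$.

When group elements $g_j$ tend to infinity on a tree, the translates of a continuous function $f$ by $g_j$ converge to a constant, except at the single repelling point. The following is our substitute for this fact.

\begin{proposition}\label{prop.NS}
Let $(a_j)$ and $(b_j)$ be nets of contractive finite columns over $M$, with $a_j$ and $b_j$ of the same size. Assume that $(a_j)$ tends to infinity relative to $B$. Let $f \in \cT_0$ and assume that $b_j^*fa_j \to F$ $\sigma$-weakly. Then $y = \pi_0(F)$ belongs to $M$ and
$$\nE{F - y} \leq 2\|f\| .$$
\end{proposition}

\begin{proof}
By Kaplansky's density theorem, we can approximate each $a_j$ in $\|\cdot\|_\vphi$ by contractive columns over $\Malg$. This changes neither the hypotheses nor $F$. So we assume that $a_j$ has entries in $\Malg$.

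For $v \in M_1 \cup M_2$, \eqref{eq.comm} shows that $[\ell,JvJ]$ equals $0$ or $-[e_B,JvJ]$. Hence $[\pi_0(f),JvJ]\,a_j \to 0$ strongly. So $y$ commutes with $JMJ$, that is, $y \in M$.

Let $\cA$ be the $*$-algebra generated by $\Malg$ and the $\lambda_t$. By \eqref{eq.cotlar}, $\Tt_0 = \cA + \lspan \cA q\cA$ is a dense $*$-subalgebra of $\Tt$. Let $\cD$ be the set of square integrable elements of the $*$-algebra generated by $\Mt_1$ and $\Mt_2$. It is a dense $\cA$-subbimodule of $L^2(\Mt)$, stable under $\ell$, $r$, $E$ and the adjoint. For $g \in \Tt_0$ and $\xi \in \cD$, put
$$g \triangleright \xi = \widetilde{\pi}_0(g)\xi \in \cD, \qquad \xi \triangleleft g = (g^* \triangleright \xi^*)^* \in \cD, \qquad D_g(\xi) = g\xi - g \triangleright \xi \in \Tt .$$
We apply these operations to columns entrywise. For subtracial $\eta$, we have
\begin{equation}\label{eq.Dbound}
\|D_g(\xi)\eta\| \leq 2\|g\|\,\|\xi\|_2 .
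\end{equation}

Fix $x \in \cD$ and put $\xi_j = a_jx$. Since $(a_j)$ tends to infinity, $\|E(u\xi_jv)\|_2 \to 0$ for $u \in M$ and $v \in \cA$. The same holds for $u \in \cA$, because $\cA$ is spanned by the sets $\lambda_t\Malg$ and $\lambda_t \in \Bt$. The columns $E(u\xi_jv)$ are also bounded in operator norm. Therefore
\begin{equation}\label{eq.null}
\|E(u\xi_jv)\zeta\| \to 0 \quad\text{for all } u,v \in \cA,\ \zeta \in H .
\end{equation}

\smallskip\noindent
{\bf Claim.} {\it For $g \in \Tt_0$ and subtracial $\eta$, we have $\|D_f(\xi_j)g\eta - D_f(\xi_j \triangleleft g)\eta\| \to 0$.}
\smallskip

Write $D = D_q$. For every $v \in \cA$, there are finitely many $v_k,v_k' \in \cA$ such that
\begin{equation}\label{eq.Dv}
D(\xi)v - D(\xi v) = \ell(\xi v) - \ell(\xi)v = \sum_k E(\xi v_k)v_k' \quad\text{for all } \xi \in \cD .
\end{equation}
Indeed, for $v \in M_1$ or $v = \lambda_t$ this expression is $0$, for $v \in M_2$ it is $E(\xi)v - E(\xi v)$, and the property passes to sums and products. Identity \eqref{eq.cotlar} reads
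\begin{equation}\label{eq.Dq}
D(\xi)q - D(r(\xi)) = E(\xi)q .
\end{equation}
We also have $E(r(\xi)v) = E(\xi\,\ell(v))$, as one checks on reduced words.

Since $D_f = 0$ for $f \in \Malg$, it suffices to treat $f = uqu'$, in which case $D_f(\xi) = uD(u'\xi)$. For $g \in \cA$, the claim follows from \eqref{eq.Dv} and \eqref{eq.null}. Let $g = vqv'$ with $v,v' \in \cA$, so that $\xi \triangleleft g = r(\xi v)v'$. Writing $\approx$ when the difference tends to zero in norm, we have
\begin{align*}
D(u'\xi_j)\,vqv'\eta &\approx D(u'\xi_jv)\,qv'\eta \approx D(r(u'\xi_jv))\,v'\eta \\
&\approx D(r(u'\xi_jv)v')\,\eta \approx D(u'\,r(\xi_jv)v')\,\eta .
\end{align*}
The first three steps use \eqref{eq.Dv}, \eqref{eq.Dq} and \eqref{eq.Dv}. Each time, the error is a finite sum of terms of the form \eqref{eq.null}. For the third step, this uses the formula for $E(r(\xi)v)$. For the last step, the adjoint of \eqref{eq.Dv} gives $\|r(u'\xi_jv) - u'r(\xi_jv)\|_2 \to 0$, and we apply \eqref{eq.Dbound}. The claim is proven.

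\smallskip
We have $b_j^*D_f(\xi_j) = b_j^*fa_jx - w_j$, where $w_j = \widetilde{\pi}_0(b_j^*fa_j)x \in \Mt \cap L^2(\Mt)$. The net $w_j$ converges weakly in $L^2(\Mt)$ to $yx$. For subtracial $\zeta$, the functional $w \mapsto \langle wg\eta,\zeta\rangle = \langle g\eta,w^*\zeta\rangle$ is $\|\cdot\|_2$-continuous. So
$$\langle (F-y)xg\eta,\zeta\rangle = \lim_j \langle b_j^*D_f(\xi_j)g\eta,\zeta\rangle$$
for all $\zeta$ in a dense subspace of $H$. By the claim and \eqref{eq.Dbound},
$$\|(F-y)xg\eta\| \leq 2\|f\| \liminf_j \|\xi_j \triangleleft g\|_2 .$$
Take $g_1,\ldots,g_m \in \Tt_0$ with $\sum_i g_ig_i^* \leq 1$ and subtracial vectors $\eta_1,\ldots,\eta_m$. As $\widetilde{\pi}_0$ is a representation, $\sum_i \|\xi_j \triangleleft g_i\|_2^2 \leq \|\xi_j\|_2^2 \leq \|x\|_2^2$. Hence
$$\sum_i \|(F-y)xg_i\eta_i\|^2 \leq 4\|f\|^2\|x\|_2^2 .$$
By Kaplansky's density theorem, this remains true for all contractive rows $(g_i)$ over $\Tt$. So $\ft(x^*|F-y|^2x) \leq 4\|f\|^2\|x\|_2^2$ for all $x \in \cD$. Since $\cD$ is dense in $L^2(\Mt)$, we conclude that $\cE(|F-y|^2) \leq 4\|f\|^2$.
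\end{proof}

\subsection{Invariant measures and quasi-normalizers}

A normal $A$-map on $\cT$ is the analog of an invariant measure on the compactified tree. We can now prove that the quasi-normalizer has one as well.

\begin{theorem}\label{thm.key}
Let $\cT$ be an admissible tree extension. Let $A \subset pMp$ be with expectation and $A \not\prec_M B$. Assume that there is a normal $A$-map $\Phi$ on $\cT$ that is faithful on $pMp$. Put $P = \QN(A)''$ and $Q = \cI(A)''$. Then there is a nonzero normal $P$-map on $\cT$. If $P$ is a factor, there is a nonzero normal $Q$-map on $\cT$.
\end{theorem}

\begin{proof}
Normalize $\Phi$ so that $E_A = \Phi|_{pMp}$ is a conditional expectation. Take $\psi$ and $(a_j)$ from Lemma \ref{lem.net}, with $N = B$. After passing to a universal subnet, all bounded nets indexed by $j$ converge $\sigma$-weakly. Let $s$ be the projection of Lemma \ref{lem.QN}. It commutes with $P$, because $\QN(A)$ is self-adjoint.

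The $\sigma$-weak closure of $\fn$ has the form $\cT z$ for a projection $z \in M' \cap \cT$. So $z$ commutes with $s$. There is a net of positive contractions $F_k \in \cT$ that increases to $z$ and for which each $\cE(F_k)$ is bounded. One should think of $z$ as the set of atoms.

\medskip\noindent
{\bf Case 1: $sz \neq 0$.} Define $\Theta(T) = \lim_j a_j^*Ta_j$ for $T \in \cT$. For every normal $A$-map $\Phi'$, we have $\psi \circ \Phi' \circ \Theta = \psi \circ \Phi'$. Therefore
$$\psi\bigl(\Phi'(\Theta(T)\Theta(T)^*)\bigr) \leq \psi(\Phi'(TT^*)) .$$
Since $s$ is the join of the supports of the functionals $\psi \circ \Phi'$, the map $T \mapsto s\Theta(T)$ is continuous on bounded sets from the $*$-strong to the $\sigma$-weak topology.

Approximate $F_k$ $*$-strongly by contractions $f \in \cT_0$. Let $y_k \in M$ be a $\sigma$-weak limit point of the contractions $\pi_0(\Theta(f))$. By Proposition \ref{prop.NS} and lower semicontinuity,
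\begin{equation}\label{eq.two}
\nE{s\Theta(F_k) - sy_k} \leq 2 .
\end{equation}
Also $\cE(\Theta(F_k)^2) \leq \cE(\Theta(F_k)) \leq \|\cE(F_k)\|$, so that $\Theta(F_k) \in \fn$. Hence $sy_k \in \fn$. If $sy_k \neq 0$ for some $k$, put $s_1 = s$ and $y = y_k$. Otherwise, since $s\Theta(F_k) \to s\Theta(z) = sz$, it follows from \eqref{eq.two} that $sz \in \fn$. We then put $s_1 = sz$ and $y = 1$.

In both situations, $s_1 \leq p$ is a projection that commutes with $P$, and $0 \neq s_1y \in \fn$ with $y \in M$. The element $m = \cE(s_1)$ of the extended positive part of $pMp$ is invariant under conjugation by $\cU(P)$. Moreover, $y^*my$ is bounded and nonzero. So for large $n$, the spectral projection $e = 1_{(0,n]}(m) \in P' \cap pMp$ is nonzero. If $E_P : pMp \to P$ is a faithful normal conditional expectation, then
$$T \mapsto E_P\bigl(\cE(es_1Ts_1e)\bigr)$$
is a nonzero normal $P$-map on $\cT$.

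Assume that $P$ is a factor. Then $P' \cap pMp = \C p$, so that $m = \kappa p$ with $0 < \kappa < \infty$. Let $X$ be an intertwiner, and let $s_1$ act diagonally on rows. By Lemma \ref{lem.QN}, $Xs_1 = s_1Xs_1$. Therefore
$$s_1XX^*s_1 = Xs_1X^* + s_1X(1-s_1)X^*s_1 .$$
Since $XX^* \in A' \cap pMp$ commutes with $s_1$, both $\cE(s_1XX^*s_1)$ and $\cE(Xs_1X^*)$ equal $\kappa XX^*$. As $\cE$ is faithful, $s_1X(1-s_1) = 0$. So $Q$ commutes with $s_1$, and $T \mapsto E_Q(\cE(s_1Ts_1))$ is a nonzero normal $Q$-map.

\medskip\noindent
{\bf Case 2: $sz = 0$.} Now $cs = 0$ for all $c \in \fn$. Put $\omega = \psi \circ \Phi$ and $\omega_0 = \omega|_{pMp}$. Note that $\omega$ is faithful on $s_\Phi\cT s_\Phi$. We prove that every $x \in \cI(A)$ commutes with $s_\Phi$ and satisfies
\begin{equation}\label{eq.modular}
\sigma^\omega_t(xs_\Phi) = \sigma^{\omega_0}_t(x)s_\Phi \quad\text{for all } t \in \R .
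\end{equation}
Takesaki's theorem then gives a normal conditional expectation of $s_\Phi\cT s_\Phi$ onto $Qs_\Phi \cong Q$. This yields a nonzero normal $Q$-map on $\cT$. Since $P \subset Q$ by Lemma \ref{lem.QN}, it also yields a nonzero normal $P$-map.

Fix an intertwiner $X$, with homomorphism $\theta$. Let $e$ be the support of $(E_A \ot \id)(X^*X)$. Then $X = Xe$ and $e$ commutes with $\theta(A)$. Replacing $\theta$ by $\theta(\cdot)e$, we assume that $\theta(p) = e$. The map $G(b) = E_A(XbX^*)$ from $e(A \ovt B(\ell^2))e$ to $A$ is faithful and normal, and $G(\theta(a)b\theta(a')) = aG(b)a'$. Extend $\psi \circ G$ to a faithful normal positive functional $\psi'$ on $A \ovt B(\ell^2)$ that has $e$ in its centralizer. For $a \in A$ and $b \in A \ovt B(\ell^2)$, we have
\begin{equation}\label{eq.psiprime}
\sigma^{\psi'}_t(\theta(a)) = \theta(\sigma^\psi_t(a)) \quad\text{and}\quad \psi'(\theta(a_j)^*\,b\,\theta(a_j)) \to \psi'(be) .
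\end{equation}
The first formula is \cite[II, Theorem 4.7]{Ha79}, applied to the bounded operator valued weight $\theta \circ G$. The second follows from the choice of $(a_j)$.

Put $\cL = B(\C \oplus \ell^2)$. We view rows and columns as the off-diagonal corners of $\cT \ovt \cL$. Define $\chi = \psi \oplus \psi'$ on $A \ovt \cL$ and $\Omega = \chi \circ (\Phi \ot \id)$. The support of $\Omega$ is $s_0 = s_\Phi \ot 1$, and the restriction $\Omega_0$ of $\Omega$ to $pMp \ovt \cL$ is faithful. Let $\cY$ be the $\sigma$-weakly closed space of all bounded rows $Y$ over $pMp$ with $aY = Y\theta(a)$ for all $a \in A$. By \eqref{eq.psiprime}, $\cY$ is invariant under $\sigma^{\Omega_0}$.

Let $f$ be a finitely supported column over $\cT_0$ and put $F = \lim_j \theta(a_j)^*fa_j$. Every entry of $F$ is a finite sum of limits to which Proposition \ref{prop.NS} applies. So $y = \pi_0(F)$ is a bounded column over $pMp$ and $Fs = ys$. For every $Y \in \cY$, we get
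\begin{align*}
\Omega(Yf) &= \lim_j \Omega(a_j^*Yfa_j) = \Omega(YF) = \Omega_0(Yy) , \\
\Omega(fY) &= \lim_j \Omega(\theta(a_j)^*fY\theta(a_j)) = \Omega(FY) = \Omega_0(yY) .
\end{align*}
Here we used that $s_\Phi \leq s$. In the second line, we also used \eqref{eq.psiprime}, the equality $Y = Ye$, and the equality $Ys = sYs$ from Lemma \ref{lem.QN}.

Let $Y \in \cY$ be entire for $\sigma^{\Omega_0}$ and put $Y_\zeta = \sigma^{\Omega_0}_\zeta(Y) \in \cY$ for $\zeta \in \C$. The KMS condition says that $\Omega_0(Y_\zeta y) = \Omega_0(yY_{\zeta-i})$. So
\begin{equation}\label{eq.KMS}
\Omega(Y_\zeta T) = \Omega(TY_{\zeta-i})
\end{equation}
holds for $T = f$. Both sides are normal in $T$ and depend only on the column corner of $T$. So \eqref{eq.KMS} holds for all $T \in \cT \ovt \cL$. Taking $T = (1-s_0)Y_\zeta^*$ and $T = Y_{\zeta-i}^*(1-s_0)$, we see that every $Y_\zeta$ commutes with $s_0$.

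Let $T \in s_0(\cT \ovt \cL)s_0$ be entire for $\sigma^\Omega$. The entire function $h(\zeta) = \Omega(Y_\zeta\,\sigma^\Omega_\zeta(T))$ is bounded on horizontal strips. By \eqref{eq.KMS} and the KMS condition for $\Omega$, we have $h(\zeta) = h(\zeta-i)$. So $h$ is constant. This gives $\sigma^\Omega_t(Ys_0) = \sigma^{\Omega_0}_t(Y)s_0$. The entire elements are $\sigma$-weakly dense in $\cY$. Hence $X$ commutes with $s_0$ and satisfies the same formula. Finally, $\sigma^\Omega$ and $\sigma^{\Omega_0}$ are the perturbations of $\sigma^\omega \ot \id$ and $\sigma^{\omega_0} \ot \id$ by one and the same cocycle $[D\chi : D(\psi \ot \Tr)]_t \in A \ovt \cL$. So the entries of $X$ satisfy \eqref{eq.modular}.
\end{proof}

\section{Proof of Theorems \ref{thm.A} and \ref{thm.B}, and HNN extensions}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
By symmetry, we may assume that $A$ is amenable relative to $M_1$. Assume that $A \not\prec_M B$. Take $\cT$ and $\Phi$ from Lemma \ref{lem.exist}. We claim that there is a normal $P$-map $\Psi$ on $\cT$ that is faithful on $pMp$.

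Let $p - e$ be the join of the supports of the restrictions $\Psi|_{pMp}$, over all normal $P$-maps $\Psi$ on $\cT$. As $M$ is $\sigma$-finite and we can take countable sums, this join is attained by a single $\Psi$. We have $e \in P' \cap pMp = \cZ(P)$. Suppose that $e \neq 0$.

The map $T \mapsto \Phi(eTe)e$ is a normal $Ae$-map. It is faithful on $eMe$. Indeed, if $0 \leq x \leq e$ in $M$ and $\Phi(x)e = 0$, then $\Phi(x)\Phi(e) = 0$ and $\Phi(x) \leq \Phi(e)$, so $\Phi(x) = 0$. In particular, $Ae \subset eMe$ is with expectation. Composition with $\Phi|_{pMp}$ turns nonzero normal $Ae$-maps into nonzero normal $A$-maps, so that $Ae \not\prec_M B$ by Theorem \ref{thm.BH}. Now apply Theorem \ref{thm.key} to $Ae$. Since $Pe \subset \QN(Ae)''$ is with expectation, we find a nonzero normal $Pe$-map on $\cT$. This is a $P$-map that does not vanish at $e$, a contradiction. The claim is proven.

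Take $\Psi_0,\Psi_1,\Psi_2$ from Lemma \ref{lem.split} and put $\Phi_i = \Psi \circ \Psi_i$. The $\Psi_i$ are $M$-bimodular, because they are multiplicative on $M$. We have obtained $P$-maps
\begin{equation}\label{eq.three}
\Phi_0 \text{ on } \langle M,e_B\rangle, \qquad \Phi_1 \text{ on } \langle M,e_{M_1}\rangle, \qquad \Phi_2 \text{ on } \langle M,e_{M_2}\rangle ,
\end{equation}
such that $\Phi_1$ and $\Phi_2$ are normal and $\Phi_0 + \Phi_1 + \Phi_2$ is faithful and normal on $pMp$. If $\Phi_i \neq 0$ for some $i \in \{1,2\}$, then $P \prec_M M_i$ by Theorem \ref{thm.BH}. Otherwise, $\Phi_0$ shows that $P$ is amenable relative to $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Put $P = \QN^1(A)''$ and assume that $A \not\prec_M B$. Lemma \ref{lem.exist}, Theorem \ref{thm.key} and the inclusion $P \subset \cI(A)''$ give a nonzero normal $P$-map on a tree extension. It is faithful on $pMp$, because $P' \cap pMp = \C p$. We conclude as in the last paragraph of the previous proof.
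\end{proof}

\begin{remark}\label{rem.stable}
The stable normalizer of $A$ consists of all $x \in pMp$ with $xAx^* \subset A$ and $x^*Ax \subset A$. The algebra $P_s$ that it generates is with expectation. It is generated by $A$ and by the partial isometries $v$ of this form. For such a $v$, the projections $v^*v \ot 1$ and $vv^* \ot 1$ are equivalent to their central supports in $A \ovt B(\ell^2)$. So $v \ot 1$ quasi-normalizes $A \ovt B(\ell^2)$, and $P_s \ovt B(\ell^2) \subset \QN(A \ovt B(\ell^2))''$. Applying Theorem \ref{thm.A} inside $M \ovt B(\ell^2)$, we get its conclusion for $P_s$.
\end{remark}

To pass to corners, we use two standard facts. Let $\cN \subset \cM$ be with expectation, and let $e \in \cN$ be a projection with central support $z$ in $\cN$.
\begin{enumerate}
\item[(a)] Restriction to $eL^2(\cM)e$ identifies $e\langle \cM,e_\cN\rangle e\,JzJ$ with $\langle e\cM e,e_{e\cN e}\rangle$, compatibly with the embeddings of $e\cM e$.
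\item[(b)] If $u \in \cU(\cM)$ normalizes $\cN$, then $\Ad JuJ$ is an automorphism of $\langle \cM,e_\cN\rangle$ that is the identity on $\cM$ and sends $JzJ$ to $Juzu^*J$.
\end{enumerate}
As in \cite{Va13}, Ueda's description of HNN extensions now gives the following result.

\begin{theorem}\label{thm.HNN}
Let $M_0$ be $\sigma$-finite and let $\theta : B \to M_0$ be a unital normal embedding of a subalgebra $B \subset M_0$. Fix faithful normal conditional expectations onto $B$ and $\theta(B)$, and let $M$ be the associated HNN extension. Let $A \subset pMp$ be with expectation and amenable relative to $M_0$. Then $A \prec_M B$, or $\QN(A)'' \prec_M M_0$, or $\QN(A)''$ is amenable relative to $B$ inside $M$.
\end{theorem}

\begin{proof}
Embed $B_0 = B \oplus B$ into $\cM_1 = \Mat_2(\C) \ot M_0$ by $\id \oplus \theta$, and diagonally into $\cM_2 = \Mat_2(\C) \ot B$. Put $\cM = \cM_1 *_{B_0} \cM_2$ and $e = 1 \oplus 0$. By \cite{Ue07}, $M = e\cM e$, with $M_0 = e\cM_1e$ and $B = e\cM_2e = eB_0e$. By (a) and (b), the corners by $e$ of the basic constructions for $\cM_1$, $\cM_2$ and $B_0$ are
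$$\langle M,e_{M_0}\rangle , \qquad \langle M,e_B\rangle \qquad\text{and}\qquad \langle M,e_B\rangle \ot \C^2 .$$
Apply Theorem \ref{thm.A} inside $\cM$, and translate its conclusions using Theorem \ref{thm.BH} and the inclusion $\langle M,e_{M_0}\rangle \subset \langle M,e_B\rangle$.
\end{proof}

\section{Proof of Corollary \ref{cor.C}}

\begin{proof}
First let $n = 2$. Then $M = M_1 *_N M_2$ with $M_i = N \rtimes \Z$. The algebra $\langle M,e_{M_i}\rangle$ is the fixed point algebra of the action $(\Ad Ju_gJ)_{g \in \Z}$ on $\langle M,e_N\rangle$. In particular, $A$ is amenable relative to $M_1$. Averaging over $\Z$ gives conditional expectations $E_i : \langle M,e_N\rangle \to \langle M,e_{M_i}\rangle$. If $A \not\prec_M N$, take the maps in \eqref{eq.three}. Then $\Phi_0 + \Phi_1 \circ E_1 + \Phi_2 \circ E_2$ shows that $\QN(A)''$ is amenable relative to $N$.

In general, embed $\F_n$ into $\F_2$ and induce the action to an action of $\F_2$ on $\cN = \ell^\infty(\F_2/\F_n) \ovt N$. Put $\cM = \cN \rtimes \F_2$ and let $e \in \cZ(\cN)$ be the projection given by the trivial coset. Then $e\cM e = M$ and $\cN e = N$. By (a) and (b),
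$$e\langle \cM,e_\cN\rangle e \cong \ell^\infty(\F_2/\F_n) \ovt \langle M,e_N\rangle ,$$
with $M$ embedded as $1 \ot M$. So for subalgebras of $pMp$, embedding into $\cN$ and amenability relative to $\cN$ are equivalent to the same properties for $N \subset M$. The result follows from the case $n = 2$.
\end{proof}

\section{Proof of Proposition \ref{prop.D}}

\begin{proof}
By \cite[Chapter II, 1.4]{Se80}, $\Gamma = \SL(2,\Z[1/2])$ is an amalgamated free product $\Gamma_1 *_\Sigma \Gamma_2$. Here $\Gamma_1$ and $\Gamma_2$ are conjugates of $\SL(2,\Z)$ under $\operatorname{GL}(2,\mathbb{Q})$, and $\Sigma$ has index $3$ in both. Let $\Lambda$ be the subgroup of upper triangular matrices and $\Delta$ the subgroup of diagonal matrices. Put
$$t = \begin{pmatrix} 2 & 0 \\ 0 & 1/2 \end{pmatrix}, \qquad w = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} .$$
The element $w$ normalizes $\Delta$, and $\Lambda \cap w\Lambda w^{-1} = \Delta$. Since $\Z[1/2]$ is a Euclidean ring, $\Lambda$ and $w\Lambda w^{-1}$ generate $\Gamma$.

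Take an outer action of $\Gamma$ on the hyperfinite II$_1$ factor $R$. For a subgroup $G < \Gamma$, write $M(G) = \Mat_2(\C) \ot (R \rtimes G)$. Put $M = M(\Gamma)$, $M_i = M(\Gamma_i)$ and $B = M(\Sigma)$. The group $\Gamma$ contains a nonabelian free group that acts freely on the Bass--Serre tree. So there is no invariant mean on $\Gamma/\Sigma$, and $M$ is not amenable relative to $B$.

The groups $\Gamma_i$ are $2$-adically bounded. So for all $g,h \in \Gamma$, we have $gt^nh \notin \Gamma_i$ when $n$ is large. By Popa's criterion \cite[Corollary 2.3]{Po03}, no subalgebra of $M$ that contains $1 \ot u_t$ embeds into $M_1$, $M_2$ or $B$. This applies to $M$ itself. It also shows that $A_1 = M(\Lambda)$ and $A_2 = M(w\Lambda w^{-1})$ satisfy statement 2.

For statement 1, let $A = (R \rtimes \Lambda) \oplus (R \rtimes \Delta)$, embedded diagonally. Then $A$ is hyperfinite, $A \not\prec_M B$ and $A' \cap M = \C e_{11} + \C e_{22}$. Since $\Delta < \Lambda$, we have $Ae_{21} \subset e_{21}A$. For $x = e_{22} \ot u_w$, we have $Ax = xA$. So $\QN^1(A)$ contains $A$, $e_{21}$ and $x$, and these generate $M$.
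\end{proof}

\end{document}
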